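\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{\Large\bf The number of minimal asymmetric hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Ne\v{s}et\v{r}il showed that there are infinitely many minimal asymmetric $k$-uniform hypergraphs for each $k\ge3$. We prove that the number of those with $n$ vertices is $2^{\Theta(n^{k-1})}$. For $k\ge5$ we determine the exponent asymptotically: it is $(c_k+o(1))\binom{n}{k-1}$, where $c_k=(2k-3)(k-2)^{k-2}/(k-1)^{k-1}$.

\bigskip
\noindent{\bf Keywords:} asymmetric hypergraphs, asymptotic enumeration, involution, subgroup chains.
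\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a pair $H=(V,\mathscr M)$, where $V$ is finite and $\mathscr M\subseteq\binom Vk$. It is \emph{asymmetric} if the identity is its only automorphism, and \emph{symmetric} otherwise. An induced subgraph $H[X]$ is \emph{non-trivial} if $1<|X|<|V|$. An asymmetric $k$-graph whose non-trivial induced subgraphs are all symmetric is \emph{minimal asymmetric}. An \emph{involution} of $H$ is an automorphism of order two.

Almost all graphs are asymmetric \cite{ER}, but only $18$ are minimal asymmetric. This theorem of Schweitzer and Schweitzer \cite{SS} settled a conjecture of Ne\v{s}et\v{r}il. Hypergraphs behave differently.

\begin{theorem}[Jiang and Ne\v{s}et\v{r}il \cite{JN}]\label{old}
For each $k\ge3$, the class of minimal asymmetric $k$-graphs is infinite.
\end{theorem}

Bohnert and Winter \cite{BW} corrected the construction for $k\in\{3,5\}$ and strengthened Theorem \ref{old}: the examples can be linear and of maximum degree $2$. The families in \cite{BW,JN} depend on boundedly many integer parameters, and they contain only polynomially many $k$-graphs with $n$ vertices.

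Let $a_k(n)$ be the number of minimal asymmetric $k$-graphs with $n$ vertices, up to isomorphism, and put
\[
c_k=\frac{2k-3}{k-1}\Big(\frac{k-2}{k-1}\Big)^{k-2}.
\]
Thus $c_3=3/4$, $c_4=20/27$, $c_5=189/256$, and $c_k\to2/e$. Throughout, $k$ is fixed, $n\to\infty$, and logarithms are binary. Our main result is the following.

\begin{theorem}\label{main}
For every $k\ge3$ we have $a_k(n)=2^{\Theta(n^{k-1})}$. For every $k\ge5$,
\[
\log a_k(n)=(c_k+o(1))\binom n{k-1}.
\]
\end{theorem}

It follows from the next two theorems.

\begin{theorem}\label{lower}
For every $k\ge3$, there are at least $2^{(c_k-o(1))\binom n{k-1}}$ pairwise non-isomorphic $k$-graphs $H$ with $n$ vertices such that
\begin{itemize}
\item[1.] $H$ is asymmetric;
\item[2.] every non-trivial induced subgraph of $H$ has an involution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{upper}
For every $k\ge3$ we have $\log a_k(n)\le(c'_k+o(1))\binom n{k-1}$, where $c'_3=15/16$, $c'_4=27/32$, and $c'_k=c_k$ for $k\ge5$.
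\end{theorem}

For $k\in\{3,4\}$ we do not determine the constant in the exponent.

Subgraphs that need not be induced are also considered in \cite{JN}, where the next statement is proved for $k\ge6$. We obtain the whole range along the way.

\begin{proposition}\label{strong}
For every $k\ge3$, there are infinitely many asymmetric $k$-graphs in which every proper sub-$k$-graph with at least two vertices, induced or not, has an involution.
\end{proposition}

Theorem \ref{lower} and Proposition \ref{strong} are proved in Section \ref{sec:lower}, and Theorem \ref{upper} in Section \ref{sec:upper}. The only substantial outside result that we use is the formula of Cameron, Solomon and Turull \cite{CST} for the longest subgroup chain in a symmetric group. Section \ref{sec:open} contains open problems.

We use the following terms. Two vertices are \emph{twins} if their transposition is an automorphism. The \emph{link} of $p\subseteq V$ is $\{S\subseteq V\setminus p: S\cup p\in\mathscr M\}$. A permutation $\sigma$ \emph{preserves} a set if it maps the set onto itself. It \emph{violates} a $k$-set $e$ if exactly one of $e$ and $\sigma(e)$ is an edge. We write \emph{whp} for ``with probability $1-o(1)$''.

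\section{Constructions of minimal asymmetric $k$-graphs}\label{sec:lower}

\subsection{Proof of Theorem \ref{lower}}

We take a $k$-graph with twins in all its non-trivial induced subgraphs, and destroy its automorphisms by changing $O(n)$ edges. The first lemma imitates the generation of cographs by adding twins \cite{CLS}.

\begin{lemma}\label{twins}
There are at least $2^{\binom{q-1}{k-1}}$ $k$-graphs on $\{1,\dots,q\}$ in which every induced subgraph with at least two vertices has twins.
\end{lemma}

\begin{proof}
For $j=2,\dots,q$, add $j$ as a twin of $j-1$, deciding arbitrarily which of the $\binom{j-2}{k-2}$ $k$-sets containing both are edges. An induced subgraph containing $j-1$ and $j$ has these as twins. Any other is isomorphic to an induced subgraph of the previous $k$-graph. Finally, $\sum_{j=2}^q\binom{j-2}{k-2}=\binom{q-1}{k-1}$.
\end{proof}

The edges to be changed form a cyclic chain, like the one underlying the $k$-graphs $G_{k,t}$ of \cite{JN}.

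\begin{lemma}\label{chain}
For large $n$, there are a $k$-graph $F$ of maximum degree at most $4$ on an $n$-set $V$, and a partition of $V$ into $\frac{k-2}{k-1}n+O(1)$ parts of size at most $3$, of which $\frac n{k-1}+O(1)$ have size $2$, such that the group $G$ of permutations preserving every part has the following properties.
\begin{itemize}
\item[1)] The only automorphism of $F$ in $G$ is the identity.
\item[2)] If $X\subsetneq V$ contains an edge of $F$, then $F[X]$ has an involution that is the restriction of an element of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Case 1.} $k\ge4$ or $n$ is even.

Let $m=\lceil n/(k-1)\rceil$. The parts are pairs $P_i=\{u_i,v_i\}$, $i\in\mathbb Z_m$, and the singletons of a set $W$ of size $n-2m$. As $0\le(k-3)m-|W|<k-1$, we can cover $W$ by $(k-3)$-subsets $W_i$, $i\in\mathbb Z_m$, using no vertex more than twice. The edges of $F$ are
\begin{equation}\label{edges}
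F_i=\{u_i\}\cup P_{i+1}\cup W_i .
\end{equation}
An automorphism in $G$ preserves each $F_i$, so it fixes each $u_i$. This gives 1). The edges cover $V$, so in 2) there is an $i$ with $F_i\subseteq X$ and $F_{i+1}\not\subseteq X$. Then $u_{i+1}$ and $v_{i+1}$ are twins in $F[X]$.

\medskip
{\bf Case 2.} $k=3$ and $n=2m+5$.

The parts are $\{a,b,c\}$ and $P_i=\{u_i,v_i\}$ for $0\le i\le m$. The edges are $F_i=\{u_i\}\cup P_{i+1}$ for $0\le i<m$, together with
\[
\{u_0,a,c\},\quad\{v_0,a,b\},\quad\{u_m,a,b\},\quad\{u_m,a,c\},\quad\{u_m,b,c\}.
\]
An automorphism in $G$ fixes $u_0,\dots,u_{m-1}$ as before, and it fixes $u_m$ because of its degree. It then preserves $\{a,c\}$ and $\{a,b\}$, which gives 1).

If $X$ contains exactly two of $a,b,c$, they are twins in $F[X]$. Suppose that $X$ contains all three. We use $(a\,b)$ if $u_0\notin X$, and $(a\,c)$ if $v_0\notin X$. If $P_0\subseteq X$ and $F_0\not\subseteq X$, we use $(b\,c)(u_0\,v_0)$. If $P_0\cup F_0\subseteq X$, then $F_i\subseteq X$ and $F_{i+1}\not\subseteq X$ for some $i<m-1$, and we use $(u_{i+1}\,v_{i+1})$. Finally, if $X$ contains at most one of $a,b,c$, we use $(u_{i+1}\,v_{i+1})$ for the largest $i$ with $F_i\subseteq X$.
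\end{proof}

We now prove Theorem \ref{lower}. Take $F$ and $G$ from Lemma \ref{chain}. Let $q$ be the number of parts and $m$ the number of parts of size $2$. The \emph{profile} of a $k$-set $e$ is the function $C\mapsto|e\cap C|$ on the parts. A profile is \emph{free} if it has value $2$ on one part of size $2$ and value $1$ on $k-2$ other parts.

Fix a $k$-graph $Q$ on the set of parts as in Lemma \ref{twins}, and give each free profile an independent uniform random bit. The edges of $H_0$ are the $k$-sets that meet $k$ parts forming an edge of $Q$, and the $k$-sets with a free profile whose bit is $1$. Then $G\le\Aut(H_0)$. Let the edge set of $H$ be the symmetric difference of those of $H_0$ and $F$.

Let $1<|X|<n$. If $X$ contains an edge of $F$, then Lemma \ref{chain} gives an involution of $H[X]$. Otherwise $H[X]=H_0[X]$. If two vertices of $X$ lie in one part, they are twins. If not, $H[X]$ is isomorphic to an induced subgraph of $Q$, and again it has twins. So the second property always holds.

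Next we show that whp $H$ is asymmetric. An automorphism of $H$ in $G$ is an automorphism of $F$, so it is the identity. Let $\sigma\notin G$, and let $D$ be the union of the $d\ge1$ parts not preserved by $\sigma$. There are at most $n^{4d}$ possibilities for $\sigma|_D$, and $\sigma|_D$ determines the profile of $\sigma(e)$ for every $e$. Fix $\sigma|_D$, and choose a vertex $x_C$ in each part $C$, with $\sigma(x_C)\notin C$ when $C\subseteq D$.

Consider the sets $e$ that consist of a part of size $2$ and $k-2$ chosen vertices from other parts, and that contain some $x_C\in D$ but miss the part of $\sigma(x_C)$. There are $\Omega(dn^{k-2})$ of them, and for each of them $e$ and $\sigma(e)$ have different profiles. Discard $e$ if $e$ or $\sigma(e)$ has the profile of an edge of $F$. Such an edge meets $D$, so only $O(d)$ sets are discarded.

If $\sigma\in\Aut(H)$, then $\sigma$ violates none of the remaining sets in $H_0$. Each of these conditions holds with probability $1/2$, and each bit occurs in $O(1)$ of them. Hence we can select $\Omega(dn^{k-2})$ independent conditions. So $H$ is symmetric with probability at most $\sum_{d\ge1}n^{4d}2^{-\Omega(dn)}=o(1)$.

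Different choices of $Q$ and of the bits give different $k$-graphs $H$. Moreover,
\[
\binom{q-1}{k-1}+m\binom{q-1}{k-2}=(c_k+o(1))\binom n{k-1},
\]
and an isomorphism class has at most $n!=2^{o(n^{k-1})}$ members. Theorem \ref{lower} follows.

\subsection{Proof of Proposition \ref{strong}}

Let $k\ge4$, let $|W|=k-2$, and let $m$ be large. Choose a map $f\colon\mathbb Z_m\to W$ whose fibres have distinct sizes, one fibre being $\{0,1,3\}$. Take the edges \eqref{edges} with $W_i=W\setminus\{f(i)\}$. A proper sub-$k$-graph either has no edges, or contains some $F_i$ but not $F_{i+1}$. In both cases it has twins. The vertices of $W$ have distinct degrees greater than $2$, so every automorphism fixes them. It therefore acts on the indices of the edges as a rotation or reflection preserving $\{0,1,3\}$. So it preserves every edge, and it is the identity.

For $k=3$ we use duals of graphs, as in \cite{BW}. Let $\Gamma$ be a subdivision of $K_4$ whose six paths have distinct lengths, so that $\Gamma$ is asymmetric. For each node $x$ of $\Gamma$, form a triple consisting of the edges at $x$, together with a new private vertex if $x$ has degree $2$. An automorphism of the resulting $3$-graph induces one of $\Gamma$. So it preserves every triple, and it is the identity. The triples of a proper sub-$3$-graph correspond to a proper induced subgraph $\Gamma'$ of $\Gamma$. If $\Gamma'$ is empty or has a node of degree at most $1$, there are twins. Otherwise $\Gamma'$ is a cycle or consists of three internally disjoint paths with common ends. A reflection of $\Gamma'$ then gives an involution.

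\section{The proof of Theorem \ref{upper}}\label{sec:upper}

The plan is as follows. A minimal asymmetric $k$-graph is essentially determined by the links of $n-1$ pairs, and these links nearly respect a partition of the vertices into classes (Section \ref{sec:code}). For almost every vertex in a small class, some permutation preserving the classes fails to be an automorphism essentially only at this vertex (Section \ref{sec:crit}). These permutations produce a long chain of subgroups (Section \ref{sec:group}), and this bounds the number of classes.

Let $k\ge3$ and $V=\{1,\dots,n\}$. We fix a small $\eps>0$ and let $n$ be large in terms of $k$ and $\eps$. The constants in $O(\cdot)$ depend only on $k$.

\subsection{Encoding}\label{sec:code}

\begin{lemma}\label{elim}
Let $H$ be a $k$-graph on $N\ge3$ vertices of $V$ whose non-trivial induced subgraphs are all symmetric, and let $R\subseteq V$ with $|R|\le n^{0.6}$. There are an ordering $v_1,\dots,v_N$ of the vertices and pairs $p_i\subseteq V_i=\{v_1,\dots,v_i\}$, $2\le i\le N$, such that
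\begin{itemize}
\item[1)] at most $|R|$ of the pairs meet $R$;
\item[2)] $H$ can be recovered from the ordering, the pairs, the link of each $p_i$ in $H[V_i]$, and $o(n^{k-1})$ further bits.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $v_N,v_{N-1},\dots$ in turn. For $2\le i<N$, take a non-identity automorphism $\sigma$ of $H'=H[V_i]$. Let $v=v_i$ be a vertex moved by $\sigma$, chosen in $R$ if possible. Put $u=\sigma^{-1}(v)$ and $p_i=\{u,v\}$. If $u\notin e$, then $v\notin\sigma(e)$. Hence $H'$ is determined by $H'-v$, $\sigma$ and the link of $p_i$. For $i=N$ we do the same with an automorphism of some $H-w$, and we also record $w$ and the link of $\{v,w\}$. If $p_i$ meets $R$, then $v_i\in R$, which gives 1). Recording all the permutations takes $O(n^2\log n)$ bits, which gives 2) for $k\ge4$.

Let $k=3$ and $s=\lceil\sqrt n\rceil$. We record $\sigma$ only if $i=N$, or $v\in R$, or $\sigma$ moves fewer than $3s$ vertices. This takes $O(n^{1.6}\log n)$ bits in total. In the other steps we record $\sigma(v)$, and we must identify the link $\Lambda$ of $v$ in $H'-u$. Pull back the link of $\sigma(v)$ in $H'-v$ along all isomorphisms $H'-\{u,v\}\to H'-\{v,\sigma(v)\}$. The resulting list can be computed from $H'-v$, and it is the orbit of $\Lambda$ under $\Aut(H'-\{u,v\})$. We show that $v$ can be chosen so that this orbit has size at most $n^{4s}$. The positions in these lists then take $O(n^{1.5}\log n)$ bits in total.

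Choose disjoint pairs $Y_1,\dots,Y_s$ of the form $\{\sigma^{-1}(v),v\}$, and let $Y$ be their union. Among the permutations of $V_i$ fixing $Y$ pointwise, let $G_j$ be the group of those that violate only triples meeting $Y_1\cup\dots\cup Y_j$. Define $G'_j$ likewise with $Y_j\cup\dots\cup Y_s$. These groups form two chains, so for some $j$,
\[
[G_j:G_{j-1}]\,[G'_j:G'_{j+1}]\le(n!)^{2/s}\le n^{2s}.
\]
Take $\{u,v\}=Y_j$. The pointwise stabilizer $K$ of $Y\setminus Y_j$ in $\Aut(H'-Y_j)$ has index at most $n^{2s}$. Extended by the identity on $Y_j$, it lies in $G_j\cap G'_j$. So $K\cap G_{j-1}\cap G'_{j+1}$ has index at most $n^{4s}$ in $\Aut(H'-Y_j)$. A triple violated by an element of this subgroup would meet three disjoint subsets of $Y$, and would therefore be fixed. Hence the subgroup violates no triple, and it stabilizes $\Lambda$.
\end{proof}

Let $T\subseteq V$. The \emph{type} $\tau(x)$ of a vertex $x\notin T$ is the family of those members of its link that lie in $T$. For $x\in T$ we put $\tau(x)=x$. The vertices of one type form a \emph{class}. The \emph{type} $\tau(p)$ of any pair $p$ is the family of those members of its link that lie in $T$.

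\begin{lemma}\label{test}
Every $k$-graph on $V$ has a vertex set $T$, with $\log n\le|T|\le(\log n)^{c}$ for a constant $c=c(k,\eps)$, such that
\begin{itemize}
\item[1)] the links of two pairs of the same type differ in at most $\eps n^{k-2}$ sets;
\item[2)] for every $(k-1)$-set $S$, the set $N(S)=\{x:S\cup\{x\}\in\mathscr M\}$ differs from a union of classes in at most $\eps^kn$ vertices;
\item[3)] adding at most $|T|^3$ vertices to $T$ splits at most $\eps^3n$ classes.
\end{itemize}
\end{lemma}

\begin{proof}
Properties 1) and 2) persist when $T$ grows. The union of $\lceil5\eps^{-1}\log n\rceil$ random $(k-2)$-sets satisfies 1) whp, by a union bound over the at most $n^4$ choices of two pairs. Start with such a set, padded to size at least $\log n$. If 2) fails for $S$, add $S$ to $T$. This at least halves the class of more than $\eps^kn$ vertices, so it happens at most $\eps^{-k}\log n$ times. Then enlarge $T$ as long as 3) fails. This happens at most $\eps^{-3}$ times.
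\end{proof}

A \emph{frame} of $H$ is a triple $(T,R,D)$ of vertex sets such that $T$ is as in Lemma \ref{test}, $|R|\le n^{0.6}$, $D$ meets every class, and every pair disjoint from $R$ has the same type as some pair in $D$.

\begin{lemma}\label{count}
The logarithm of the number of minimal asymmetric $k$-graphs on $V$ having a frame with $q$ classes and $|D|=d$ is at most
\[
\frac{q^{k-1}}{(k-1)!}+(d-q)\frac{q^{k-2}}{(k-2)!}+O(\eps\log(1/\eps))\,n^{k-1}.
\]
\end{lemma}

\begin{proof}
For a pair $p$, let $g_p\colon V^{k-2}\to\{0,1\}$ indicate the tuples that form an edge with $p$. A \emph{box} is a product of $k-2$ classes. Let $\bar g_p$ take the majority value of $g_p$ on each box, and $0$ in a tie. Replace the coordinates of a uniform random tuple, one at a time, by uniform random vertices of the same class. By Lemma \ref{test}(2), each replacement changes $g_p$ with probability at most $2\eps^k$. Given the box, the first and last tuples are independent and uniform. Since $\min(x,1-x)\le2x(1-x)$, the functions $g_p$ and $\bar g_p$ differ on at most $2k\eps^kn^{k-2}$ tuples. Note that a set of $O(\eps)n^{k-2}$ tuples can be recorded with $O(\eps\log(1/\eps))n^{k-2}$ bits.

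Add at most $\eps n$ vertices to $D$ to obtain a set $D'$ with $|D'\cap C|\ge\eps|C|$ for every class $C$. Record the classes and $D'$. We first encode $H[D']$ by Lemma \ref{elim}. For each $i$ we record $\bar g_{p_i}$ on the boxes meeting $V_i^{k-2}$, and the tuples where $g_{p_i}\ne\bar g_{p_i}$. As $\bar g_{p_i}$ is invariant under permuting coordinates, its values take at most $\min(i,q)^{k-2}/(k-2)!+O(n^{k-3})$ bits. Summing over $i\le d+\eps n$ gives a bound of the stated form.

It remains to encode $H$, given $H[D']$, within the error term. Apply Lemma \ref{elim} to $H$ and $R$. The links of the pairs $p_i$ meeting $R$ take $o(n^{k-1})$ bits. For every other $p_i$, record a pair $p\subseteq D$ of the same type. Let $\tilde g_p$ take on each box the majority value of $g_p$ over the tuples of this box with all coordinates in $D'$. This function is determined by $H[D']$. On a box where $\tilde g_p\ne\bar g_p$, we have $g_p\ne\bar g_p$ on a fraction at least $\eps^{k-2}/2$ of the tuples. So such boxes contain at most $4k\eps^2n^{k-2}$ tuples. By Lemma \ref{test}(1), $g_{p_i}$ differs from $\tilde g_p$ on $O(\eps)n^{k-2}$ tuples, and we record these.
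\end{proof}

\subsection{Critical vertices}\label{sec:crit}

Let $H$ be a minimal asymmetric $k$-graph on $V$, and let $T$ be as in Lemma \ref{test}. Let $A$ be the union of the classes outside $T$ of size at most $1/\eps$. Write $[X]$ for the union of the classes meeting $X$, and $[x]$ for the class of $x$.

Let $R\subseteq A$ be a union of classes. A set $J\subseteq A\setminus R$ is \emph{critical over $R$} if there is a permutation $\rho$ of $V\setminus R$ such that
\begin{itemize}
\item $\rho$ preserves every class outside $R$ and violates at least one $k$-set;
\item every $k$-set violated by $\rho$ meets $J$, and meets $[y]$ for every $y\in J$.
\end{itemize}
A vertex $w$ is critical over $R$ if $\{w\}$ is.

\begin{lemma}\label{critical}
There is a union of classes $R\subseteq A$ with $|R|\le n^{0.6}$ such that all but at most $4\eps n$ vertices of $A$ are critical over $R$.
\end{lemma}

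The difficulty is that an automorphism of $H-w$ need not preserve the classes. We shall multiply automorphisms of several subgraphs so that the product fixes $T$. The proof consists of four claims.

\begin{claim}\label{few}
At most $2^{k/\eps}n\log n$ sets are critical over a given $R$.
\end{claim}

\begin{proof}
Choose a permutation $\rho_J$ for each critical set $J$, and let $G$ be the group they generate. Take a $k$-set $e$ violated by one of them, and discard the at most $2^{k/\eps}$ sets $J\subseteq[e\cap A]$. All sets in the $G$-orbit of $e$ meet the same classes, so the remaining $\rho_J$ violate none of them. Hence the remaining $\rho_J$ generate a proper subgroup of $G$. After at most $\log n!$ such steps no set remains.
\end{proof}

A \emph{$\delta$-random subset} contains each element independently with probability $\delta$. Let $Z$ be an $n^{-1/2}$-random subset of $A$. Let $B$ consist of the vertices of $A$ that fail to be critical over $[Z]$ with probability at least $\eps$. If $|B|<\eps n$, then by Markov's inequality some outcome $R=[Z]$ satisfies Lemma \ref{critical}. So we assume that $|B|\ge\eps n$ and derive a contradiction.

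Put $L=|T|$, $m=L^3$ and $\delta=n^{-0.9}$. For each non-empty $Y\subseteq A$, fix a non-identity automorphism $\sigma_Y$ of $H-Y$, extended by the identity on $Y$. Let $\sigma_\emptyset$ be the identity, and put
\[
M(Y)=\{x\in V:\sigma_Y(x)\notin[x]\}.
\]

For an injection $\theta\colon T\to V$, define $\tau_\theta(\theta(t))=t$ for $t\in T$, and
\[
\tau_\theta(x)=\Big\{S\in\binom T{k-1}:\theta(S)\cup\{x\}\in\mathscr M\Big\}\quad\text{for }x\notin\theta(T).
\]
There are at most $n^L$ injections, and the inclusion map gives $\tau$. If a permutation $\psi$ of $V$ violates no $k$-set disjoint from $E$, and $\theta(T)\cup\{x\}$ is disjoint from $E$, then
\begin{equation}\label{transport}
\tau_{\psi\theta}(\psi(x))=\tau_\theta(x).
\end{equation}

Given sets $Y_1,Y_2,\dots$, we write $\sigma_i=\sigma_{Y_i}$. For a set $I$ of indices, $\psi_I$ is the product of the $\sigma_i$, $i\in I$, with smaller indices applied first. It violates no $k$-set disjoint from
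\[
E_I=\bigcup_{i\in I}\psi_{I\cap[1,i)}^{-1}(Y_i).
\]

Call $Y\subseteq B'$ \emph{typical in $B'$} if $1\le|Y|\le2n^{0.1}$ and $|M(Y)\cap B'|\le n^{0.95}$. The next claim uses a conditioning argument of Odlyzko \cite{O}.

\begin{claim}\label{typical}
If $B'\subseteq A$ and $|B'|\ge\eps n/2$, then a $\delta$-random subset $Y$ of $B'$ is typical in $B'$ with probability at least $1-\exp(-n^{0.04})$.
\end{claim}

\begin{proof}
The condition on $|Y|$ follows from Chernoff's bound. In the real vector space with a basis vector $\mathbf e_\xi$ for each possible type $\xi$, let $a_\theta(x)=\mathbf e_{\tau(x)}-\mathbf e_{\tau_\theta(x)}$. For $\theta=\sigma_Y^{-1}|_T$ and $x\notin Y$, equation \eqref{transport} gives $\tau_\theta(x)=\tau(\sigma_Y(x))$. Hence $a_\theta(x)\ne0$ for $x\in M(Y)$, and
\begin{equation}\label{balance}
\sum_{x\in V\setminus Y}a_\theta(x)=0.
\end{equation}

Now fix any $\theta$ such that $a_\theta(x)\ne0$ for more than $n^{0.95}$ vertices $x\in B'$. Each of these vectors has two non-zero coordinates, and together they use at least $\eps n^{0.95}$ coordinates. So $r\ge\eps n^{0.95}/2$ of them are linearly independent. Once $Y$ is exposed outside the corresponding $r$ vertices, at most one choice on these vertices satisfies \eqref{balance}. Thus \eqref{balance} has probability at most $(1-\delta)^r\le\exp(-\eps n^{0.05}/2)$. A union bound over $\theta$ proves the claim.
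\end{proof}

The next two proofs count subproducts, in the spirit of the cube-doubling argument of Babai and Szemer\'edi \cite{BS}.

\begin{claim}\label{stable}
There is a set $B'\subseteq B$ with $|B'|\ge\eps n/2$ such that $|M(Y)\cap[B']|\le n^{1/2}$ for every $Y$ typical in $B'$.
\end{claim}

\begin{proof}
Put $B_0=B$. As long as some $Y_i$ typical in $B_{i-1}$ satisfies $|M(Y_i)\cap[B_{i-1}]|>n^{1/2}$, put $B_i=B_{i-1}\setminus[M(Y_i)]$. Then $\sigma_i$ preserves every class meeting $B_i$.

Suppose that $h\le m$ steps can be made, and let $E=[Y_1\cup\dots\cup Y_h]$. Then $|E|\le n^{0.1+o(1)}$, and $E_I\subseteq E$ for all $I\subseteq\{1,\dots,h\}$. Suppose that $\psi_I$ and $\psi_{I'}$ agree on $T$, where $I\ne I'$, and let $\rho=\psi_{I'}^{-1}\psi_I$. By \eqref{transport}, $\rho(x)\in[x]$ whenever $x,\rho(x)\notin E$. So $\rho$ changes the class of at most $2|E|$ vertices.

On the other hand, let $j$ be the largest element of $I\triangle I'$; we may assume that $j\in I$. Then $\rho=\phi'^{-1}\sigma_j\phi$, where $\phi$ and $\phi'$ preserve every class meeting $B_{j-1}$. So $\rho$ changes the class of more than $n^{1/2}$ vertices, a contradiction. Therefore $2^h\le n^L$, and the process stops after at most $L\log n\le L^2$ steps. Let $B'$ be the last set.

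Consider a class meeting both $B_{i-1}$ and $M(Y_i)$, and let $\theta=\sigma_i^{-1}|_T$. If the class misses $Y_i\cup(M(Y_i)\cap B_{i-1})$, then it contains a vertex with $\tau_\theta=\tau$ and a vertex with $\tau_\theta\ne\tau$. So it is split when $\theta(T)$ is added to $T$. The sets $\sigma_i^{-1}(T)$ have at most $L^3$ vertices in total, so by Lemma \ref{test}(3) there are at most $\eps^3n$ such classes over all steps. Only $n^{0.95+o(1)}$ other classes are removed. Hence $|B'|\ge\eps n-\eps^2n-o(n)\ge\eps n/2$.
\end{proof}

From now on, $Y_1,\dots,Y_m$ are independent $\delta$-random subsets of this set $B'$, and $U$ is their union.

\begin{claim}\label{found}
Whp some $J\subseteq U$ is critical over $[U\setminus J]$.
\end{claim}

\begin{proof}
Since $H$ is asymmetric, for non-empty $Y_i$ we can choose a $k$-set $e_i$ violated by $\sigma_i$, depending only on $Y_i$. Call $I\subseteq\{1,\dots,m\}$ \emph{good} if $Y_i\cap\psi_{I\cap(i,m]}^{-1}(T)=\emptyset$ for all $i\in I$. As $\sigma_i$ fixes $Y_i$, this says that $\psi_I^{-1}(T)\cap E_I=\emptyset$. Whp the following hold.
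\begin{itemize}
\item[(a)] Each $Y_i$ is typical in $B'$ and has at most one vertex in each class.
\item[(b)] For $i\ne j$, the set $[Y_j]$ is disjoint from $M(Y_i)\cup Y_i\cup e_i$.
\item[(c)] At least half of the sets $I$ are good.
\end{itemize}
Indeed, (a) follows from Claim \ref{typical} and $mn\delta^2=o(1)$. By Claim \ref{stable} and independence, (b) fails with probability at most $2m^2n^{1/2}\delta/\eps+o(1)$. By independence, a fixed $I$ fails to be good with probability at most $mL\delta$, so (c) follows from Markov's inequality. Fix an outcome satisfying (a)--(c).

Call an index $j$ \emph{wild} if there is a vertex $x_j\in M(Y_j)\cap[Y_j]$, and \emph{tame} otherwise. Let $j$ be wild, let $I$ be good, and put $\theta=\psi_I^{-1}|_T$. By \eqref{transport}, $\tau_\theta(x)=\tau(\psi_I(x))$ for $x\notin E_I$. By (b), each $\sigma_i$ preserves all classes meeting $U\setminus Y_i$, so the $i$-th term of $E_I$ lies in $[Y_i]$. Thus $\tau_\theta=\tau$ on $[x_j]$ if $j\notin I$. If $j\in I$, consider $x=\psi_{I\cap[1,j)}^{-1}(x_j)\in[x_j]$. Since $x_j\notin Y_j$, we have $x\notin E_I$. Also $\psi_I(x)\notin[x_j]$, so $\tau_\theta(x)\ne\tau(x)$. Hence $\theta$ determines which wild indices belong to $I$. By (c), there are at most $L\log n+1\le m/2$ wild indices.

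Let $\Gamma_j$ be the group generated by the $\sigma_i$ with tame $i\le j$. It preserves every class meeting $U$. Let $\Omega_j=\{\phi|_T:\phi\in\Gamma_j\}$. Since $|\Omega_m|\le n^L<(1+\eps^k)^{m/2}$, some tame $j$ satisfies $|\Omega_j|<(1+\eps^k)|\Omega_{j-1}|$.

By (b), $\sigma_j$ violates a $k$-set $e$ disjoint from $[U\setminus Y_j]$. Choose $e$ so that $J=Y_j\cap[e]$ is minimal, and put $R=[U\setminus J]$. Then $|J|\le k$, and $R$ is disjoint from $J\cup e$. Every $k$-set disjoint from $R$ that is violated by $\sigma_j$ meets $Y_j$, so it meets $J$. By minimality it meets $[y]$ for every $y\in J$.

A uniform random $\phi\in\Gamma_{j-1}$ fixes $J$ pointwise with probability at least $\eps^k$. By the choice of $j$, we have $\sigma_j\phi|_T\notin\Omega_{j-1}$ with probability less than $\eps^k$. So there are $\phi,\phi'\in\Gamma_{j-1}$ such that $\phi$ fixes $J$ pointwise and $\rho=\phi'^{-1}\sigma_j\phi$ fixes $T$ pointwise. All three factors preserve each class meeting $U$, and $\phi,\phi'$ induce automorphisms of $H-R$. Hence a $k$-set $f\subseteq V\setminus R$ is violated by $\rho$ if and only if $\phi(f)$ is violated by $\sigma_j$. By \eqref{transport}, $\rho$ also preserves the classes that miss $U$. Thus $\rho$ shows that $J$ is critical over $R$.
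\end{proof}

We can now finish the proof of Lemma \ref{critical}. The set $U$ is a $\delta'$-random subset of $B'$ with $\delta'\le m\delta$. Put $\gamma=\delta'/(1-\delta')$. The expected number of sets $J$ as in Claim \ref{found} equals
\[
\sum_{\emptyset\ne J\subseteq B'}\gamma^{|J|}\Pr(J\text{ is critical over }[U]),
\]
and it is at least $1-o(1)$. By Claim \ref{few}, the sets with $|J|\ge2$ contribute at most $\gamma^2n^{1+o(1)}=o(1)$. So some $y\in B'$ is critical over $[U]$ with probability at least $1/(2\gamma n)\ge n^{-0.1-o(1)}$.

Let $h=\lceil n^{0.2}\rceil$. As $h\delta'<n^{-1/2}$, we can generate $Z$ as the union of independent copies $U_1,\dots,U_h$ of $U$ and one further independent random set. Whp $y$ is critical over some $[U_i]$. For each such $i$, choose a witnessing permutation and a $k$-set $f_i$ violated by it, both depending only on $U_i$. The probability that some $f_i$ meets $[Z]$ is at most $hkn^{-1/2}/\eps=o(1)$. If $f_i$ misses $[Z]$, then the restriction of the permutation to $V\setminus[Z]$ shows that $y$ is critical over $[Z]$. So whp $y$ is critical over $[Z]$, contrary to $y\in B$. This proves Lemma \ref{critical}.

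\subsection{Chains of subgroups}\label{sec:group}

For a finite group $G$, let $\ell(G)$ be the largest $l$ for which there is a chain $1=G_0<G_1<\dots<G_l=G$. Recall that $\ell(G)=\ell(N)+\ell(G/N)$ for a normal subgroup $N$. Cameron, Solomon and Turull \cite{CST} proved that $\ell(S_t)=\lceil3t/2\rceil-b(t)-1$, where $b(t)$ is the number of ones in the binary expansion of $t$. In particular,
\begin{equation}\label{cst}
\ell(S_t)\le\tfrac32t-2\qquad(t\ge2).
\end{equation}

\begin{lemma}\label{length}
Let $G$ be a group of permutations of the vertices of a $k$-graph, and let $B$ be a set of vertices lying in $G$-orbits of size at most $2$. Suppose that for each $w\in B$, some $\rho_w\in G$ violates at least one $k$-set, and violates only $k$-sets containing $w$. Then $|B|\le(k-1)\ell(G)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and may assume that $B\ne\emptyset$. Then some orbit $O$ of $G$ on $k$-sets contains both edges and non-edges. The elements violating no member of $O$ form a proper subgroup $G'$. Put $B'=\{w\in B:\rho_w\notin G'\}$ and $r=\ell(G)-\ell(G')\ge1$. By induction it suffices to show that $|B'|\le(k-1)r$.

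Let $j$ be the number of vertices of a member of $O$ that lie in $G$-orbits of size at most $2$. Each vertex of $B'$ belongs to a member of $O$, so $|B'|\le2j\le2k$. This is enough if $r\ge3$, or if $r=2$ and $j<k$.

\medskip
{\bf Case 1.} $r=2$ and $j=k$.

Here $G$ induces on $O$ a transitive elementary abelian $2$-group, which is therefore regular. As $G'$ contains the kernel of this action, $G/G'\cong\mathbb Z_2^2$, and $G/G'$ acts regularly on the four $G'$-orbits in $O$. The edges in $O$ form a union of these orbits. They cannot form exactly two, since such a union is preserved by a non-identity element of $G/G'$. So the edges or the non-edges form a single orbit. Every element outside $G'$ violates all members of this orbit. Hence $|B'|\le k\le2(k-1)$.

\medskip
{\bf Case 2.} $r=1$.

Now $G'$ is maximal in $G$. As $|O|\ge2$, it suffices to show that each $u\in B'$ lies in all members of $O$. Suppose not. Then the orbit of $u$ is a pair $\{u,v\}$, and each member of $O$ contains exactly one of $u,v$.

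If $G'$ fixes $u$, then $G'=G_u$ has index $2$. Its orbits in $O$ are then the edges and the non-edges, and $\rho_u$ interchanges them. So $\rho_u$ violates a set not containing $u$, a contradiction.

Thus some $g\in G'$ interchanges $u$ and $v$. Let $\rho$ be the one of $\rho_u$ and $g\rho_u$ that fixes $u$. It violates the same members of $O$ as $\rho_u$. Let $K$ be the subgroup of those elements of $G_u$ that violate no member of $O$ containing $v$. Then $\rho\in K\setminus G'$ and $g^{-1}\rho g\in G_u\setminus K$. Hence $G'_u<K<G_u<G$. Since $\ell(G'_u)=\ell(G')-1$, we get $r\ge2$, a contradiction.
\end{proof}

Let $G$ be a permutation group on $X$. Call $D\subseteq X$ \emph{representative} if every subset of $X$ of size at most $2$ is mapped into $D$ by some element of $G$. Let $\lambda(G)$ be the minimum of $\ell(G)+|D|$ over all representative sets $D$.

\begin{lemma}\label{rep}
Let $X$ be partitioned into $q$ non-empty $G$-invariant parts, and let $n_3$ be the number of points in parts of size at least $3$. Then $\lambda(G)+q\le2|X|-n_3/4$.
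\end{lemma}

\begin{proof}
Suppose that $X$ is the disjoint union of invariant sets $X_1$ and $X_2$. Let $G_1$ be the group induced on $X_1$, and let $G_2$ be the pointwise stabilizer of $X_1$, acting on $X_2$. If $D_i$ is representative for $G_i$, then $D_1\cup D_2$ is representative for $G$. Indeed, given $x_1\in X_1$ and $x_2\in X_2$, first move $x_1$ into $D_1$ and then use $G_2$. Hence
\begin{equation}\label{subadd}
\lambda(G)\le\lambda(G_1)+\lambda(G_2).
\end{equation}
A group of degree $t\le2$ has $\lambda\le2t-1$. By \eqref{subadd}, it suffices to prove that $\lambda(G)\le\frac74t-1$ for every group $G$ of degree $t\ge3$.

We use induction on $t$. Every group of degree $1\le t'<t$ has $\lambda\le\frac74t'-\frac12$, so \eqref{subadd} settles the intransitive case. Let $G$ be transitive, and let the stabilizer $G_x$ have $r$ orbits, including $\{x\}$. One point from each of them gives a representative set, so $\lambda(G)\le\ell(G)+r$. If $r\le t/4+1$, we are done by \eqref{cst}.

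Let $r>t/4+1$. Each step in a subgroup chain either enlarges the stabilizer of $x$ or at least doubles the orbit of $x$. So $\ell(G)\le\ell(G_x)+\lfloor\log t\rfloor$. If $G_x=1$, then $\lambda(G)\le t+\lfloor\log t\rfloor\le\frac74t-1$. Otherwise, applying \eqref{cst} to the orbits of $G_x$ gives $\ell(G_x)\le\frac32(t-r)-\frac12$, and it remains to check that
\[
\lfloor\log t\rfloor\le\frac t4+\frac{r-1}2 .
\]
For $t=3$ use $r\ge2$, for $4\le t\le7$ use $r\ge3$, and for $t\ge8$ use $\log t\le3t/8$.
\end{proof}

\subsection{The number of classes}

Put $\kappa=\max(k-1,4)$.

\begin{lemma}\label{frame}
Every minimal asymmetric $k$-graph $H$ on $V$ has a frame with $q$ classes such that $q+|D|\le(2-1/\kappa+O(\eps))n$.
\end{lemma}

\begin{proof}
Take $T$ and $R$ from Lemmas \ref{test} and \ref{critical}, and put $X=V\setminus R$. Let $B$ now be the set of vertices critical over $R$, and choose a witnessing permutation $\rho_w$ of $X$ for each $w\in B$. It fixes $T$ pointwise and violates only sets containing $w$. So it keeps the type of every pair not containing $w$.

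Start with the partition of $X$ into classes, and repeat the following step as long as possible. If $P$ is a part of size at most $2$, and the multiset $\mu_P(x)=\{\tau(\{x,u\}):u\in P\}$ is not constant on another part $C$, then split $C$ according to $\mu_P$ and replace $B$ by $B\setminus P$. For each remaining $w$, we have $\mu_P(\rho_w(x))=\mu_P(x)$ for all $x\in C\setminus\{w\}$. Since $\rho_w$ permutes $C$, this holds for all $x\in C$. So $\rho_w$ preserves the new parts. Let $s$ be the total increase in the number of parts. At the end, remove from $B$ all vertices in parts of size at least $3$. Let $n_3$ be the total size of these parts.

Let $G$ be the group of permutations of $X$ that preserve every final part and keep the type of every pair. We check that $\rho_w\in G$ for $w\in B$. Let $P$ be the part of $w$. For $x\notin P$ we have $\mu_P(\rho_w(x))=\mu_P(x)$, and $\rho_w$ keeps the type of $\{x,u\}$ for $u\in P\setminus\{w\}$. So it keeps the type of $\{x,w\}$ too. If $P$ is a pair, it is mapped to itself. Thus $\rho_w\in G$, and Lemma \ref{length} applied to $H[X]$ gives $|B|\le(k-1)\ell(G)$.

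We count the vertices outside $B$. At most $|T|+4\eps n$ lie in $T$ or are non-critical vertices of $A$; this includes $R$. At most $2s$ were removed during the splitting. There are at most $\eps n$ classes of size greater than $1/\eps$. They give at most $s+\eps n$ final parts, so at most $2(s+\eps n)$ of their vertices lie in parts of size at most $2$. All other vertices outside $B$ are counted by $n_3$. Therefore
\begin{equation}\label{total}
n-O(\eps n)\le(k-1)\ell(G)+4s+n_3\le\kappa\big(\ell(G)+s+n_3/4\big).
\end{equation}

Let $D$ be the union of $R$ and a smallest representative set for $G$. Then $(T,R,D)$ is a frame. The final partition has at least $q-|R|+s$ parts, so Lemma \ref{rep} gives
\[
q+|D|\le2n-\big(\ell(G)+s+n_3/4\big).
\]
Together with \eqref{total}, this proves the lemma.
\end{proof}

Put $x=q/n$ and $y=|D|/n$. There are at most $n^2$ choices for $(x,y)$. By Lemmas \ref{count} and \ref{frame}, letting $\eps\to0$, the upper limit of $\log a_k(n)/\binom n{k-1}$ is at most the maximum of
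\[
x^{k-2}\big((k-1)y-(k-2)x\big)\quad\text{subject to}\quad0\le x\le y\le1,\quad x+y\le2-1/\kappa .
\]
For $k\ge5$ we have $\kappa=k-1$, so this expression is at most $(2k-3)x^{k-2}(1-x)$. The latter is largest at $x=\frac{k-2}{k-1}$, where it equals $c_k$. For $k\in\{3,4\}$ take $y=\min(1,\frac74-x)$. The expression then increases for $x\le\frac34$ and decreases for $x\ge\frac34$, and its maximum is $15/16$ for $k=3$ and $27/32$ for $k=4$. This proves Theorem \ref{upper}, and with it Theorem \ref{main}.

\section{Concluding remarks}\label{sec:open}

\noindent{\bf 1.} The assumption $k\ge5$ is needed only to take $\kappa=k-1$ in \eqref{total}. We expect that the lower bound is sharp in the two remaining cases as well.

\smallskip
\noindent{\bf Conjecture 1} $\log a_k(n)=(c_k+o(1))\binom n{k-1}$ for $k\in\{3,4\}$.

\bigskip
\noindent{\bf 2.} By Lemmas \ref{twins} and \ref{elim}, for every $k\ge3$ there are $2^{(1+o(1))\binom n{k-1}}$ $k$-graphs with $n$ vertices whose non-trivial induced subgraphs are all symmetric. So for $k\ge5$, requiring the $k$-graph itself to be asymmetric multiplies the exponent by $c_k+o(1)$.

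\bigskip
\noindent{\bf 3.} Following \cite{JN}, call an asymmetric $k$-graph \emph{strongly minimal} if all its proper sub-$k$-graphs with at least two vertices are symmetric. The proof of Theorem \ref{lower} does not apply to this notion.

\smallskip
\noindent{\bf Problem 2} How many strongly minimal asymmetric $k$-graphs with $n$ vertices are there?

\begin{thebibliography}{9}

\bibitem{BS} L. Babai and E. Szemer\'edi, On the complexity of matrix group problems I, Proc. 25th IEEE Symposium on Foundations of Computer Science (1984), 229--240.

\bibitem{BW} D. Bohnert and C. Winter, A note on asymmetric hypergraphs, Graphs Combin. 40 (2024), Paper 128.

\bibitem{CST} P. J. Cameron, R. Solomon and A. Turull, Chains of subgroups in symmetric groups, J. Algebra 127 (1989), 340--352.

\bibitem{CLS} D. G. Corneil, H. Lerchs and L. Stewart Burlingham, Complement reducible graphs, Discrete Appl. Math. 3 (1981), 163--174.

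\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, Asymmetric graphs, Acta Math. Acad. Sci. Hungar. 14 (1963), 295--315.

\bibitem{JN} Y. Jiang and J. Ne\v{s}et\v{r}il, Minimal asymmetric hypergraphs, J. Combin. Theory Ser. B 164 (2024), 105--118.

\bibitem{O} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{SS} P. Schweitzer and P. Schweitzer, Minimal asymmetric graphs, J. Combin. Theory Ser. B 127 (2017), 215--227.

\end{thebibliography}

\end{document}
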